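\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremnonum}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\en}{\operatorname{end}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\Sub}{\operatorname{Sub}}
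\newcommand{\ddim}{\operatorname{\mathbf{dim}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathbf e}
\newcommand{\bb}{\mathbf b}
\newcommand{\qq}{\mathbf q}
\newcommand{\sv}{\mathbf s}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\Tb}{\overline{\mathcal T}}
\newcommand{\Fb}{\overline{\mathcal F}}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\gen}{\mathsf T}

\begin{document}
\title{Dense orbits and brick-finiteness of finite-dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite-dimensional algebra with the dense orbit property has only finitely many bricks, or equivalently is $\tau$-tilting finite. More generally, we prove the second brick-Brauer--Thrall conjecture and Demonet's conjecture for every algebra whose irreducible components in dimension at most $r$ have $o(r^2)$ generic parameters. It follows that every brick-infinite algebra has irreducible components with arbitrarily many generic parameters. The proof combines a parallelogram inequality for the dimensions of module varieties with a limit weight resembling the one that Chindris, Kinser and Weyman attach to a homogeneous brick.
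\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work over an algebraically closed field $K$ of arbitrary characteristic. Algebras are associative, unital and finite-dimensional. Modules are finite-dimensional, and are left modules unless we say otherwise. A module $X$ is a \emph{brick}, or \emph{Schur module}, if $\End_A(X)\simeq K$. The remaining terminology is recalled in Section \ref{sect:background}.

\subsection{Motivation and context}
Consider the following three finiteness conditions on an algebra $A$. The first two were introduced by Chindris, Kinser and Weyman \cite{CKW}.
\begin{description}
\item[DO property] every irreducible component of every module variety $\module(A,\dd)$ is the closure of an orbit;
\item[Schur-representation-finite] there are finitely many bricks of each dimension, up to isomorphism;
\item[Brick-finite] there are finitely many bricks altogether, up to isomorphism.
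\end{description}
The third condition is equivalent to $\tau$-tilting finiteness, and to the finiteness of the lattice of torsion classes \cite{DIJ}. It is shown in \cite{CKW} that DO algebras are Schur-representation-finite, and that they can be wild. Further DO algebras were found by Bobi\'nski \cite{Bob} and by Kinser and Lara \cite{KL}.

The DO property is a condition on one dimension vector at a time, so it does not visibly bound the dimensions of bricks. The problem that we settle here is:
\begin{center}
\emph{Is every algebra with the DO property brick-finite?}
\end{center}
Two open conjectures each predict a positive answer. The \emph{second brick-Brauer--Thrall conjecture} \cite{Mou,STV} says that Schur-representation-finite algebras are brick-finite. The conjecture of Kinser and Lara \cite{KL} says that a D$\mathrm{O}$ algebra has only finitely many indecomposable modules with open orbit. A third conjecture is closely related. Call $A$ \emph{$E$-finite} if its $g$-vector fan contains every lattice point. \emph{Demonet's conjecture} \cite[Question 3.49]{Dem} says that $E$-finite algebras are brick-finite.

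Schroll and Treffinger proved that a brick-infinite algebra has bricks of unbounded dimension \cite{ST}. The second brick-Brauer--Thrall conjecture is known for several classes, among them special biserial algebras \cite{STV} and algebras whose Krull--Gabriel dimension is defined \cite{Sch}. The closest general results are due to Mousavand and Paquette. They proved that a brick-infinite algebra has infinitely many bricks which are not $\tau$-rigid \cite{MPa}, and that the second brick-Brauer--Thrall conjecture holds for all algebras which are not $E$-finite \cite{MPb}. This leaves the $E$-finite case, and every DO algebra belongs to it.

\subsection{Summary of results}
Our first result answers the question above (Theorem \ref{thm:DO}).

\begin{theoremnonum}
An algebra $A$ with the DO property is brick-finite. Moreover, there is $\kappa>0$ such that $\dim\End_A(X)\geq\kappa(\dim X)^2$ for every $A$-module $X$.
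\end{theoremnonum}

Much less than dense orbits is needed. For an irreducible component $Z$ of a module variety, let $c(Z)$ be the codimension in $Z$ of a general orbit. Let $c_A(r)$ be the maximum of $c(Z)$ over the components parametrizing modules of dimension at most $r$. Thus $c_A=0$ exactly when $A$ is DO. One has $c_A(r)\leq r$ for tame algebras \cite{dlP}, and $c_A(r)=O(r^2)$ for all algebras. We prove the second brick-Brauer--Thrall conjecture and Demonet's conjecture whenever the growth is slower than this trivial bound (Theorem \ref{thm:subquadratic}).

\begin{theoremnonum}
If $c_A(r)=o(r^2)$, then the following are equivalent:
\begin{enumerate}
\item $A$ is brick-finite;
\item $A$ is Schur-representation-finite;
\item $A$ is $E$-finite.
\end{enumerate}
\end{theoremnonum}

This gives a statement of Brauer--Thrall type with no hypothesis on the algebra (Theorem \ref{thm:linear}). The Kronecker algebra shows that the order of growth is best possible.

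\begin{theoremnonum}
Every brick-infinite algebra $A$ satisfies $\limsup_{r\to\infty}c_A(r)/r>0$.
\end{theoremnonum}

We do not prove any of the three conjectures for all algebras. Section \ref{sect:open} describes what remains.

Part of our argument parallels an idea from \cite{CKW}. If $M$ is a brick with $\tau M\simeq M$, then $\theta^M=\dim\Hom_A(M,-)-\dim\Hom_A(-,M)$ is a weight, and $M$ is $\theta^M$-stable because it has no nonzero map to a proper submodule. For tame algebras, such modules are supplied by a theorem of Crawley-Boevey. In our situation there are none, and we construct a substitute in the limit. A sequence of large modules with few endomorphisms has few maps to its own small submodules. This determines a torsion pair, and we find a real weight $\theta$ separating its two halves. A dimension count (Proposition \ref{prop:parallelogram}) then shows that, over a suitable quotient algebra, the cokernel of a general presentation of weight $\theta$ is asymptotically $\theta$-semi-stable, as $M$ is for $\theta^M$. This makes $\theta$ a zero and a local minimum of a rational quadratic form on a rational subspace. Nearby lattice points then contradict $E$-finiteness.

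Several ingredients have older sources. Counting dimensions of varieties of extensions is standard \cite{CBS}, and comparing extensions with kernels recalls the crystal operators of \cite{KS}. Limits of normalized ranks are used for finite-dimensional algebras in \cite{Ele}. Passing to a quotient over which the relevant modules are faithful is a theme of \cite{MP23}. The last step is the classical argument for critical quadratic forms; see \cite[\S1.0]{Rin}.

\section{Background}\label{sect:background}
\subsection{Module varieties}
We assume, as we may, that $A$ is a bound quiver algebra, with vertex idempotents $e_1,\dots,e_n$. Put $a=\dim_KA$ and $D=\Hom_K(-,K)$. We write $|X|=\dim_KX$, and we write $\hom$, $\ext$ and $\en$ for the dimensions of $\Hom_A$, $\Ext^1_A$ and $\End_A$.

The variety $\module(A,\dd)$ consists of the tuples of matrices defining a module of dimension vector $\dd$. The group $\GL(\dd)$, of dimension $\dd\cdot\dd=\sum d_i^2$, acts on it, and the orbit of $X$ has dimension $\dd\cdot\dd-\en X$. For a closed subset $Z\subseteq\module(A,\dd)$ put $\Delta(Z)=\dim Z-\dd\cdot\dd$. If $Z$ is an irreducible component and $Y\in Z$ is general, then
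\begin{equation}\label{eq:c}
c(Z)=\Delta(Z)+\en Y.
\end{equation}
The functions $\hom(U,-)$ and $\hom(-,U)$ are upper semicontinuous on $\module(A,\dd)$.

We will use twice the following substitute for a complement.

\begin{lemma}\label{lem:complement}
For every submodule $V\subseteq Y$ there is a submodule $Y'\subseteq Y$ with $Y'\cap V=0$ and $|Y/Y'|\leq a|V|$.
\end{lemma}
\begin{proof}
The injective envelope $E$ of $V$ has dimension at most $a|V|$. Extend $V\to E$ to $Y$ and take the kernel.
\end{proof}

\subsection{Weights and torsion pairs}
A \emph{weight} is a vector $\theta\in\RR^n$, and we put $\theta(X)=\theta(\ddim X)=\sum\theta_i|e_iX|$. Following \cite{BKT}, define
\begin{align*}
\Tb_\theta&=\{X\mid\theta(X'')\geq0\text{ for all quotients }X''\text{ of }X\},\\
\T_\theta&=\{X\mid\theta(X'')>0\text{ for all nonzero quotients }X''\text{ of }X\},\\
\Fb_\theta&=\{X\mid\theta(X')\leq0\text{ for all submodules }X'\text{ of }X\},\\
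\F_\theta&=\{X\mid\theta(X')<0\text{ for all nonzero submodules }X'\text{ of }X\}.
\end{align*}
Then $(\Tb_\theta,\F_\theta)$ and $(\T_\theta,\Fb_\theta)$ are torsion pairs. We write $t_\theta X$ for the largest submodule of $X$ in $\T_\theta$. We write $\gen(\mathcal X)$ for the smallest torsion class containing $\mathcal X$.

The category $\W_\theta=\Tb_\theta\cap\Fb_\theta$ of \emph{$\theta$-semi-stable} modules is abelian and closed under extensions. Its simple objects are the \emph{$\theta$-stable} modules \cite{King}, and they are bricks. A module is \emph{stable} if it is $\theta$-stable for some $\theta$. For a fixed module, each of these conditions is a finite system of rational linear equations and inequalities in $\theta$. In particular, finitely many $\theta$-stable modules are always stable for a common integral weight.

\subsection{Rigid weights}
Let $f\colon P_1\to P_0$ be a map of projective modules. Its weight $g\in\ZZ^n$ is given by $g(X)=\hom(P_0,X)-\hom(P_1,X)$. We call $g$ \emph{rigid} if it is the weight of some $f$ that is presilting, meaning that $\Hom(f,f[1])=0$ in the homotopy category. The algebra $A$ is $E$-finite if and only if every $g\in\ZZ^n$ is rigid.

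For rigid $g$, choose such an $f$ and put $M_g=\operatorname{coker}f$ and $N_g=\ker\nu f$, where $\nu$ is the Nakayama functor. We need the following facts.
\begin{enumerate}
\item[(F1)] One has $g(X)=\hom(M_g,X)-\hom(X,N_g)$ for all $X$. Moreover $\T_g=\Fac M_g$ and $\F_g=\Sub N_g$. See \cite{Yur,BST} or \cite[\S3]{Asai}.
\item[(F2)] The dimension vectors of the $g$-stable modules form part of a basis of $\ZZ^n$. The category $\W_g$ is the module category of an algebra $A'$, which has fewer than $n$ simple modules if $g\neq0$. If $f\oplus f'$ is presilting, then the weight of $f'$ restricts to a rigid weight of $A'$. See \cite{Jas,BST} and \cite[\S4]{Asai}.
\item[(F3)] There is a rigid weight $g'$ with $\Tb_g=\Tb_{g'}=\gen(\W_{g'})$. See \cite{MS,Yur}.
\end{enumerate}
It follows from (F1) that
\begin{equation}\label{eq:homM}
\hom(M_g,X)=\hom(M_g,t_gX)=g(t_gX).
\end{equation}

\begin{lemma}\label{lem:Efinite}
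Let $A$ be $E$-finite. Then $A$ has finitely many stable modules of each dimension. For each $g\in\ZZ^n$, the algebra $A'$ in \textup{(F2)} is $E$-finite. In particular, each $A/Ae_iA$ is $E$-finite.
\end{lemma}
\begin{proof}
The $\theta$-stable modules of dimension vector $\dd$ depend only on the signs of $\theta$ on the dimension vectors $\ee\leq\dd$. There are finitely many sign patterns, each realized by an integral weight. So the first claim follows from (F2).

By (F2), an integral weight of $A'$ is the restriction of some $h\in\ZZ^n$. After adding a large multiple of $g$ to $h$, we have $M_g\in\T_h$ and $N_g\in\F_h$. Then $\Hom_A(M_g,N_h)=0=\Hom_A(M_h,N_g)$. This says that the sum of the two presilting complexes is presilting, so (F2) applies. For the last claim, take $g$ to be the weight of $0\to Ae_i$.
\end{proof}

Two further results are used only in Section \ref{sect:main}.
\begin{enumerate}
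\item[(F4)] If the bricks of $A$ have bounded dimension, then $A$ is brick-finite \cite{ST}.
\item[(F5)] If $A$ is not $E$-finite, then for some weight $\theta$ there are infinitely many $\theta$-stable modules of the same dimension \cite{MPb}.
\end{enumerate}

\section{General results on dimensions and torsion pairs}\label{sect:general}
\subsection{A parallelogram inequality}
Let $Q$ be a quotient of $B$. We can enlarge $B$ by forming an extension with $Q$, or shrink it by taking the kernel of a map onto $Q$. We cannot control the dimension of either family alone, but the unknown terms cancel in the sum.

\begin{prop}\label{prop:parallelogram}
Let $A$ be any algebra, and let $Q$ be a quotient of a module $B$. Put $\bb=\ddim B$ and $\qq=\ddim Q$. Then $B\oplus Q$ lies in an irreducible component $Z$ of $\module(A,\bb+\qq)$ such that
\[
\Delta(Z)+\Delta(\module(A,\bb-\qq))\geq-2\en B-2\en Q.
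\]
\end{prop}
\begin{proof}
Put $\chi(X)=\ext(Q,X)-\hom(Q,X)$. For $X\in\module(A,\ee)$, let $Z^1(Q,X)$ be the vector space of tuples $\zeta=(\zeta_\alpha)$, indexed by the arrows, for which the matrices
$\left(\begin{smallmatrix}X(\alpha)&\zeta_\alpha\\0&Q(\alpha)\end{smallmatrix}\right)$
define a module. The exact sequence
\[
0\to\Hom_A(Q,X)\to\bigoplus_i\Hom_K(e_iQ,e_iX)\to Z^1(Q,X)\to\Ext^1_A(Q,X)\to0
\]
gives $\dim Z^1(Q,X)=\ee\cdot\qq+\chi(X)$.

Consider the variety of pairs $(Y,\pi)$, where $Y\in\module(A,\ee+\qq)$ and $\pi\colon Y\to Q$ is an epimorphism. The group $\GL(\ee+\qq)$ acts transitively on the surjective graded linear maps $\pi$, which form a variety of dimension $(\ee+\qq)\cdot\qq$. The pairs in which $\pi$ is the standard projection are the same as the pairs $(X,\zeta)$ with $\zeta\in Z^1(Q,X)$. So if $\mathcal E$ is an invariant constructible set of pairs $(Y,\pi)$, and $\mathcal E_0$ is the corresponding set of pairs $(X,\zeta)$, then
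\begin{equation}\label{eq:hecke}
\dim\mathcal E-\dim\GL(\ee+\qq)=\dim\mathcal E_0-\ee\cdot\ee-\ee\cdot\qq.
\end{equation}

First take $\ee=\bb$, and let $\mathcal E$ consist of the pairs with $\ker\pi\simeq B$. The right side of \eqref{eq:hecke} equals $\chi(B)-\en B$. The set $\mathcal E$ is irreducible, being the image of $\GL(\bb+\qq)\times Z^1(Q,B)$. Its projection to $\module(A,\bb+\qq)$ contains $B\oplus Q$, and the fibre over $Y$ has dimension at most $\hom(Y,Q)\leq\hom(B,Q)+\en Q$. A component $Z$ containing this projection therefore satisfies
\begin{equation}\label{eq:up}
\Delta(Z)\geq\chi(B)-\hom(B,Q)-\en B-\en Q.
\end{equation}

Now take $\ee=\bb-\qq$, and let $\mathcal E$ consist of the pairs with $Y\simeq B$. The epimorphisms form a nonempty open subset of $\Hom_A(B,Q)$, so the left side of \eqref{eq:hecke} equals $\hom(B,Q)-\en B$. For $(X,\zeta)\in\mathcal E_0$ there is an exact sequence
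\[
0\to\Hom_A(Q,X)\to\Hom_A(Q,B)\to\End_A(Q)\to\Ext^1_A(Q,X)\to\Ext^1_A(Q,B),
\]
whence $\chi(X)\leq\chi(B)+\en Q$. So the right side of \eqref{eq:hecke} is at most $\Delta(\module(A,\ee))+\chi(B)+\en Q$. This gives
\begin{equation}\label{eq:down}
\Delta(\module(A,\bb-\qq))\geq\hom(B,Q)-\chi(B)-\en B-\en Q.
\end{equation}
Adding \eqref{eq:up} and \eqref{eq:down} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:deform}
In the situation of Proposition \ref{prop:parallelogram}, a general $Y\in Z$ satisfies
\[
\en Y\leq2\en B+2\en Q+2c_A(2|B|).
\]
\end{corollary}
\begin{proof}
By \eqref{eq:c} we have $\en Y=c(Z)-\Delta(Z)$ and $\Delta(\module(A,\bb-\qq))\leq c_A(|B|)$.
\end{proof}

\subsection{Separating a torsion pair by a weight}
In this subsection $A$ is $E$-finite. Our goal is Corollary \ref{cor:separate}, which will provide the limit weight. For related work on torsion classes generated by one module, see \cite{AsaiB}.

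\begin{lemma}\label{lem:leftfinite}
Let $X_1,\dots,X_r$ be pairwise non-isomorphic modules which are stable for a common weight, and put $X=\bigoplus X_i$. Then there is $g\in\ZZ^n$ such that $\Tb_g=\gen(X)$ and the $g$-stable modules are exactly $X_1,\dots,X_r$.
\end{lemma}
\begin{proof}
By (F2) the vectors $\ddim X_i$ are linearly independent. We use induction on $n$, and for fixed $n$ on $n-r$. Consider the nonempty countable poset
\[
\mathcal P=\{\Tb_h\mid h\in\ZZ^n\text{ and all }X_i\text{ are }h\text{-stable}\}.
\]

\emph{Step 1: it suffices to find a minimal element $\Tb_h$ of $\mathcal P$.}
By (F3), choose $g$ with $\Tb_h=\Tb_g=\gen(\W_g)$. For each $i$ there is a nonzero map $S\to X_i$ with $S$ a $g$-stable module. As $S\in\Tb_h$ and $X_i$ is $h$-stable, this map is onto and its kernel lies in $\Tb_h=\Tb_g$. As $S$ is $g$-stable, the kernel is zero. So each $X_i$ is $g$-stable.

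By (F2) there is $\eta\in\ZZ^n$ which vanishes on the $X_i$ and is negative on all other $g$-stable modules. Put $h'=mg+\eta$ with $m\gg0$. Then the $X_i$ are $h'$-stable and $N_g\in\F_{h'}$. Thus $\Tb_{h'}\subseteq\Tb_g$, and equality holds by minimality. No other $g$-stable module can lie in $\Tb_{h'}$, so there is none. Hence $\Tb_g=\gen(X)$.

\smallskip
By Zorn's lemma, it remains to find a lower bound in $\mathcal P$ for a strictly descending sequence $\Tb_{h_1}\supsetneq\Tb_{h_2}\supsetneq\cdots$, where the $X_i$ are $h_j$-stable for all $j$. Put $N_j=N_{h_j}$. We need a rational weight $h$ such that all $X_i$ are $h$-stable and all $N_j$ lie in $\F_h$.

After passing to a subsequence, $h_j/\|h_j\|$ converges to some $\theta\neq0$. We have $X\in\W_\theta$. Since $N_j\in\F_{h_l}$ for $l\geq j$, we also have $N_j\in\Fb_\theta$. Let $H\subseteq\RR^n$ be the span of the $\ddim X_i$.

\smallskip
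\emph{Step 2: suppose that every module in $\W_\theta$ has its dimension vector in $H$.}
Then every $h_j$ vanishes on $\W_\theta$. A submodule of $X_i$ or $N_j$ on which $\theta$ vanishes lies in $\W_\theta$. It follows that the $X_i$ are $\theta$-stable and that $N_j\in\F_\theta$. Thus $\theta$ lies in the convex set
\[
\Omega=\{h\in\RR^n\mid N_j\in\F_h\text{ for all }j\}.
\]
Fix $l$, and choose $\delta_l>0$ so small that $N_l\in\F_{\theta_l'}$, where $\theta_l'=\theta-\delta_lh_l$. Then $\F_{h_l}\subseteq\F_{\theta_l'}$. We claim that $\theta_l'\in\Omega$. A nonzero submodule $V$ of any $N_j$ has a submodule $V'\in\Tb_{h_l}$ with $V/V'\in\F_{h_l}$. We get $\theta_l'(V')\leq\theta(V')\leq0$ and $\theta_l'(V/V')\leq0$, and each value is negative if the module is nonzero. This proves the claim.

Choose finitely many $h_l$ which form a basis of the span $R$ of all the $h_j$. This is a rational subspace containing $\theta$. The points $\theta$ and $\theta_l'$ span a simplex of full dimension in $R$, and it lies in $\Omega$. A rational point $h$ of this simplex close to $\theta$ has the required properties.

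\smallskip
\emph{Step 3: suppose that some $Y\in\W_\theta$ has $\ddim Y\notin H$.}
Let $X'$ be the sum of the distinct $\theta$-stable factors of $X\oplus Y$. It has more than $r$ summands. By induction there is $\eta\in\ZZ^n$ with $\Tb_\eta=\gen(X')$ whose stable modules are the summands of $X'$. Then $X\in\W_\eta\subseteq\W_\theta$, and so $\eta\neq0$.

We claim that $\T_\eta\subseteq\T_\theta$. A module $V\in\T_\eta$ lies in $\gen(X')\subseteq\Tb_\theta$. If $V\notin\T_\theta$, it has a $\theta$-stable quotient $S$. Since $S\in\gen(X')$, we have $\Hom_A(X',S)\neq0$, so $S$ is a summand of $X'$. Then $\eta(S)=0$, contradicting $V\in\T_\eta$. The claim follows, and it gives $N_j\in\Fb_\eta$ for all $j$.

By (F2) and Lemma \ref{lem:Efinite}, $\W_\eta$ is the module category of an $E$-finite algebra with fewer than $n$ simple modules. In it, the $X_i$ are stable for the restriction of $h_1$. Apply the induction hypothesis there, and extend the resulting weight to $g'\in\ZZ^n$. By (F1), applied in $\W_\eta$, there is $N'\in\W_\eta$ with two properties. First, $g'$ is negative on the nonzero subobjects of $N'$ in $\W_\eta$. Second, every $V\in\W_\eta$ with $\Hom_A(X,V)=0$ lies in $\Sub N'$.

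Put $h=m\eta+g'$ with $m\gg0$. Then the $X_i$ are $h$-stable, and $N'$ and $N_\eta$ lie in $\F_h$. Since $N_j\in\Fb_\eta$, it has a submodule $V\in\W_\eta$ with $N_j/V\in\F_\eta=\Sub N_\eta$. As $\Hom_A(X,N_j)=0$, we have $V\in\Sub N'$. Hence $N_j\in\F_h$ for all $j$.
\end{proof}

\begin{prop}\label{prop:samedim}
If $X$ and $U$ are nonzero modules with $\ddim X=\ddim U$, then $\Hom_A(X,U)\neq0$.
\end{prop}
\begin{proof}
Otherwise, choose a counterexample for which the rational polyhedral cone $\Theta(X)=\{\theta\mid X\in\W_\theta\}$ has maximal dimension. Let $h$ be an integral point of its relative interior, possibly zero. Let $X_1,\dots,X_r$ be the distinct $h$-stable factors of $X$, and let $L$ be the space of weights vanishing on all $X_i$. An inequality defining $\Theta(X)$ which is an equality at $h$ is an equality on the whole cone. So $\Theta(X)\subseteq L$. On the other hand, if $X'$ is filtered by the $X_i$, then $\Theta(X')$ contains a neighbourhood of $h$ in $L$.

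Suppose that $\Hom_A(X,X_i)\neq0$ for all $i$. Then each $X_i$ is a quotient of $X$, so $\Hom_A(X_i,U)=0$. With $g$ as in Lemma \ref{lem:leftfinite}, we get $U\in\F_g$. Hence $g(U)<0=g(X)$, which is absurd.

So we may assume that $\Hom_A(X,X_1)=0$. Let $\Gamma$ be the rational polyhedral cone generated by the dimension vectors of the $h$-semi-stable quotients of $X$. These quotients are filtered by the $X_i$, and no nonzero one is filtered by $X_1$ alone. By linear independence, $\ddim X_1\notin\Gamma$. Therefore there is a largest $t\geq0$ such that $v=\ddim X+t\ddim X_1$ lies in $\Gamma$, and $t$ is rational. One of the inequalities defining $\Gamma$ gives an integral weight $\eta$ which is nonnegative on $\Gamma$, with $\eta(v)=0$ and $\eta(X_1)<0$.

For a suitable integer $p>0$ with $pt\in\ZZ$, we have $pv=\ddim X'$, where $X'$ is a direct sum of $h$-semi-stable quotients of $X$. Then $X'$ and $U^p\oplus X_1^{pt}$ form another counterexample. An $h$-semi-stable quotient of $X'$ is filtered by $h$-semi-stable quotients of $X$, so $\eta$ is nonnegative on it. Hence $mh+\eta\in\Theta(X')$ for $m\gg0$. This weight is not in $L$. So $\dim\Theta(X')>\dim L\geq\dim\Theta(X)$, a contradiction.
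\end{proof}

\begin{corollary}\label{cor:separate}
Let $A\neq0$. For every torsion-free class $\G$ there is a nonzero $\theta\in\RR^n$ with $\F_\theta\subseteq\G\subseteq\Fb_\theta$.
\end{corollary}
\begin{proof}
Let $(\T,\G)$ be the torsion pair. Consider the convex cones generated by the dimension vectors of the modules in $\T$ and in $\G$. If they had a common nonzero point, they would have a rational one, and this would contradict Proposition \ref{prop:samedim}. Removing the origin thus leaves two disjoint convex sets. So some $\theta\neq0$ is nonnegative on $\T$ and nonpositive on $\G$. This gives $\T\subseteq\Tb_\theta$ and $\G\subseteq\Fb_\theta$, and the first inclusion is equivalent to $\F_\theta\subseteq\G$.
\end{proof}

\section{Modules with few endomorphisms}\label{sect:core}
This section is devoted to the following theorem, from which our main results follow quickly.

\begin{theorem}\label{thm:core}
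Let $A$ be $E$-finite with $c_A(r)=o(r^2)$. Then there is $\kappa>0$ such that $\en X\geq\kappa|X|^2$ for all modules $X$.
\end{theorem}

Throughout the section, $A$ is a counterexample with $n$ minimal. Both hypotheses pass to $A/Ae_iA$, by Lemma \ref{lem:Efinite} and because its module varieties are module varieties of $A$. So the theorem holds for each $A/Ae_iA$.

Fix a nonprincipal ultrafilter on the positive integers. Limits of sequences, the symbol $o(\cdot)$ for sequences, and the phrase ``almost all'' refer to this ultrafilter.

\subsection{The limit weight}
For modules $X\neq0$ and $U$, put
\[
\varepsilon(X,U)=\frac{\en X}{|X|^2}+\frac{\hom(X,U)}{|X|}.
\]
Call $U$ \emph{negligible} if $\inf_X\varepsilon(X,U)=0$. Our assumption on $A$ says that $0$ is negligible.

By Lemma \ref{lem:Efinite} we can list the stable modules as $S_1,S_2,\dots$, with repetitions allowed. Put $U_0=0$. Put $U_k=U_{k-1}\oplus S_k$ if this module is negligible, and $U_k=U_{k-1}$ otherwise. Choose $B_k$ with $\varepsilon(B_k,U_k)<1/k$, and define
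\[
\G=\{U\mid\hom(B_k,U)=o(|B_k|)\}.
\]
This class is closed under submodules and extensions, so it is a torsion-free class. It contains every $U_k$. By construction it has the following maximality property:
\begin{equation}\label{eq:maximal}
\text{for each stable }S\notin\G\text{ there is }U\in\G\text{ such that }U\oplus S\text{ is not negligible.}
\end{equation}

\begin{definition}
A sequence $(X_k)$ of nonzero modules is \emph{admissible} if $\lim\varepsilon(X_k,U)=0$ for every $U\in\G$.
\end{definition}

The sequence $(B_k)$ is admissible. If $(X_k)$ is admissible, then $|X_k|\to\infty$, and $(X_k^p)$ is admissible for each fixed $p\geq1$.

By Corollary \ref{cor:separate}, fix $\theta\neq0$ with $\F_\theta\subseteq\G\subseteq\Fb_\theta$. For $j\geq1$, let $g_j\in\ZZ^n$ be obtained by rounding up each coordinate of $j\theta$. Thus
\begin{equation}\label{eq:round}
j\theta(X)\leq g_j(X)\leq j\theta(X)+|X|\qquad\text{for all }X.
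\end{equation}
Put
\[
M_j=M_{g_j},\qquad N_j=N_{g_j},\qquad V_j=M_j/t_\theta M_j.
\]
By \eqref{eq:round} we have $N_j\in\F_{g_j}\subseteq\F_\theta\subseteq\G$.

\begin{lemma}\label{lem:positive}
Some coordinate of $\theta$ is positive.
\end{lemma}
\begin{proof}
Let $\beta=\lim\ddim B_k/|B_k|$. By (F1) we have $g_j(B_k)\geq-\hom(B_k,N_j)$. So $g_j(\beta)\geq0$ for all $j$, and hence $\theta(\beta)\geq0$. If no coordinate of $\theta$ were positive, we would get $\beta_i=0$ for some $i$. Then $B_k'=Ae_iB_k$ has dimension $o(|B_k|)$, and
\[
\en(B_k/B_k')\leq\hom(B_k,B_k/B_k')\leq\en B_k+\ext(B_k,B_k')\leq\en B_k+a|B_k||B_k'|.
\]
The right side is $o(|B_k|^2)$. This contradicts the theorem for $A/Ae_iA$.
\end{proof}

The next lemma is a quantitative form of the fact that a brick has no nonzero map to a proper submodule.

\begin{lemma}\label{lem:fewsubs}
Let $T\in\T_\theta$. There are $U\in\G$ and constants $\gamma,C>0$ such that every $Y\neq0$ with $\varepsilon(Y,U)<\gamma$ satisfies
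\[
\hom(T,Y)\leq C\,\frac{\en Y}{|Y|}.
\]
\end{lemma}
\begin{proof}
We may assume $T\neq0$. Let $\Sigma$ be the set of stable modules in $\T_\theta$ of dimension at most $|T|$. It is finite by Lemma \ref{lem:Efinite}. Every nonzero quotient of $T$ has a submodule in $\Sigma$. Indeed, among its nonzero submodules $S$ with the largest slope $\mu=\theta(S)/|S|$, take one of least dimension. Then $\mu>0$, and $S$ is stable for the weight $\theta-\mu(1,\dots,1)$, so $S\in\T_\theta$.

No member of $\Sigma$ lies in $\G$, because $\G\subseteq\Fb_\theta$. By \eqref{eq:maximal} there are $U\in\G$ and $\gamma>0$ with $\varepsilon(Y,U\oplus S)\geq2\gamma$ for all $Y\neq0$ and $S\in\Sigma$. If $\varepsilon(Y,U)<\gamma$, it follows that $\hom(Y,S)\geq\gamma|Y|$ for all $S\in\Sigma$.

Let $V$ be maximal among the submodules of $Y$ which are direct sums of members of $\Sigma$, and let $p$ be its number of summands. Then
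\[
\en Y\geq\hom(Y,V)\geq p\gamma|Y|.
\]
Choose $Y'$ as in Lemma \ref{lem:complement}. By maximality, $Y'$ has no submodule in $\Sigma$, so $\Hom_A(T,Y')=0$. Therefore $\hom(T,Y)\leq|T||Y/Y'|\leq ap|T|^2$. We can take $C=a|T|^2/\gamma$.
\end{proof}

\subsection{Quotients of large multiplicity}
Let $(X_k)$ be admissible. We say that a sequence $(I_k)$ of two-sided ideals is \emph{attached} to $(X_k)$ if there is $\rho>0$ with the following property: for almost all $k$, the module $D(A/I_k)^m$ is a quotient of $X_k$ for every $m\leq\rho|X_k|$.

\begin{lemma}\label{lem:attached}
Let $(X_k)$ be admissible. There is a sequence $(I_k)$ attached to $(X_k^a)$ such that $|I_kX_k|=o(|X_k|)$.
\end{lemma}
\begin{proof}
Among the sequences of ideals with $|I_kX_k|=o(|X_k|)$, choose one for which $\lim\dim I_k$ is maximal. Then $I_k\neq A$ for almost all $k$. If $x\in A$ acts on $X_k/I_kX_k$ with rank $u$, then $|(I_k+AxA)X_k|\leq|I_kX_k|+au$. So by maximality there is $\rho_0>0$ such that, for almost all $k$, every $x\notin I_k$ acts on $X_k/I_kX_k$ with rank at least $\rho_0|X_k|$.

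Fix such a $k$. Put $\bar A=A/I_k$ and let $W=D(X_k/I_kX_k)$, a right $\bar A$-module. Let $F\subseteq W^a$ be a free $\bar A$-submodule of maximal rank $m$. The $a$ projections of $F$ span a submodule of $W$ of dimension at most $a^2m$. By Lemma \ref{lem:complement} there is a submodule $W'\subseteq W$ of codimension at most $a^3m$ with $(W')^a\cap F=0$. If $a^3m<\rho_0|X_k|$, then $W'$ is faithful over $\bar A$. In that case $\bar A$ embeds in $(W')^a$, contrary to the choice of $F$. So $m\geq\rho_0|X_k|/a^3$, and dualizing gives the result.
\end{proof}

The hypothesis on $c_A$ is used only in the next proposition. We modify $X_k$ by a quotient of relative size $\delta$. The weight changes to first order in $\delta$, whereas Corollary \ref{cor:deform} bounds the new endomorphisms to second order.

\begin{prop}\label{prop:key}
Let $(I_k)$ be attached to an admissible sequence $(X_k)$, and put $\sv=\lim\ddim D(A/I_k)$. Then $g_j(\sv)\leq|V_j|$ for every $j\geq1$.
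\end{prop}
\begin{proof}
Fix $j$, put $T=t_\theta M_j$, and let $U,\gamma,C$ be given by Lemma \ref{lem:fewsubs}. Let $\delta>0$ be small. Put $m_k=\lfloor\delta|X_k|\rfloor$ and $Q_k=D(A/I_k)^{m_k}$. For almost all $k$, the module $Q_k$ is a quotient of $X_k$ and has dimension vector $m_k\sv$. Note that $\en Q_k\leq am_k^2$, and that $\hom(V,Q_k)\leq m_k|V|$ for every module $V$.

Apply Corollary \ref{cor:deform} to $X_k$ and $Q_k$, and let $Y_k$ be a general point of the resulting component. That component contains $X_k\oplus Q_k$. By the corollary and semicontinuity,
\begin{align*}
\en Y_k&\leq2\en X_k+2am_k^2+2c_A(2|X_k|),\\
\hom(Y_k,U)&\leq\hom(X_k,U)+am_k|U|,\\
\hom(V_j,Y_k)&\leq\hom(V_j,X_k)+m_k|V_j|.
\end{align*}
Since $|Y_k|\geq|X_k|$ and $c_A(r)=o(r^2)$, the first two lines give $\lim\varepsilon(Y_k,U)\leq2a\delta^2+a\delta|U|$. This is less than $\gamma$ when $\delta$ is small. Lemma \ref{lem:fewsubs} and the first line then give
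\begin{equation}\label{eq:secondorder}
\lim\frac{\hom(T,Y_k)}{|X_k|}\leq2aC\delta^2.
\end{equation}

Using (F1), the exact sequence $0\to T\to M_j\to V_j\to0$, and the third line, we get
\[
g_j(X_k)+m_kg_j(\sv)=g_j(Y_k)\leq\hom(M_j,Y_k)\leq\hom(T,Y_k)+\hom(V_j,X_k)+m_k|V_j|.
\]
Also $\hom(V_j,X_k)\leq\hom(M_j,X_k)=g_j(X_k)+\hom(X_k,N_j)$. Hence
\[
m_kg_j(\sv)\leq\hom(T,Y_k)+\hom(X_k,N_j)+m_k|V_j|.
\]
Divide by $|X_k|$ and take the limit. By \eqref{eq:secondorder}, and because $N_j\in\G$, we obtain $\delta g_j(\sv)\leq2aC\delta^2+\delta|V_j|$. Now divide by $\delta$ and let $\delta$ tend to $0$.
\end{proof}

We apply the proposition twice. The first application shows that the modules $V_j$ are large.

\begin{lemma}\label{lem:V}
The ratio $|V_j|/j$ lies between two positive constants, the numbers $\theta(V_j)$ are bounded, and the sequence $(V_j)$ is admissible.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:positive} there is a simple module $S$ with $\theta(S)>0$. Write $S=D(A/I)$ with $I$ a maximal ideal. Since $S\notin\G$, we have $\lim\hom(B_k,S)/|B_k|>0$. So the constant sequence $(I)$ is attached to $(B_k)$, and Proposition \ref{prop:key} gives $|V_j|\geq g_j(S)\geq j\theta(S)$. In the other direction, $|V_j|\leq|M_j|=\hom(M_j,DA)=O(j)$ by \eqref{eq:homM}.

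We have $V_j\in\Fb_\theta\cap\T_{g_j}$. So \eqref{eq:round} gives $-|V_j|\leq j\theta(V_j)\leq0$, and $\theta(V_j)$ is bounded.

For $U\in\Fb_\theta$, equations \eqref{eq:homM} and \eqref{eq:round} give $\hom(V_j,U)\leq\hom(M_j,U)\leq|U|$. This applies to every $U\in\G$. It also applies to $U=V_j$, so $\en V_j\leq|V_j|$. Hence $(V_j)$ is admissible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:core}}
By Lemmas \ref{lem:attached} and \ref{lem:V}, there is a sequence $(I_j)$ attached to $(V_j^a)$ with $|I_jV_j|=o(j)$. Put
\[
E_j=D(A/I_j)=\bigoplus_{i=1}^nE_{j,i},\qquad E_{j,i}=D(e_iA/e_iI_j).
\]
For every module $M$ we have $\hom(M,E_{j,i})=|e_i(M/I_jM)|$. Since $|E_j|\leq a$, the following data are the same for almost all $j$: the vectors $\sv_i=\ddim E_{j,i}$, and the finite set $\Lambda$ of dimension vectors of quotients of $E_j$. From now on we consider only such $j$. Put $\sv=\sum\sv_i$, and define
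\[
\mathcal C=\{\eta\in\RR^n\mid\eta(\ee)\geq0\text{ for all }\ee\in\Lambda\},\qquad q(\eta)=\sum_{i=1}^n\eta_i\,\eta(\sv_i).
\]
Thus $\mathcal C$ is a rational polyhedral cone and $q$ is an integral quadratic form.

If $g\in\mathcal C\cap\ZZ^n$, then $E_j\in\Tb_g$, so $\Hom_A(E_j,N_g)=0$. By (F1) we get $|e_i(M_g/I_jM_g)|=g(\sv_i)$. Consequently
\begin{equation}\label{eq:cartan}
|M_g/I_jM_g|=g(\sv)\qquad\text{and}\qquad g(M_g/I_jM_g)=q(g).
\end{equation}
As $M_g\in\T_g$, it follows that
\begin{equation}\label{eq:positive}
q(g)\geq0\text{ for all }g\in\mathcal C\cap\ZZ^n,\text{ and }q(g)>0\text{ if moreover }g(\sv)>0.
\end{equation}

We claim that
\begin{equation}\label{eq:theta}
\theta\in\mathcal C,\qquad\theta(\sv)>0,\qquad q(\theta)=0.
\end{equation}
Suppose that $\theta(\ee)<0$ for some $\ee\in\Lambda$, and fix $l$ with $g_l(\ee)<0$. By (F1), a quotient of $E_j$ of dimension vector $\ee$ has a nonzero map to $N_l$. Since $(I_j)$ is attached to $(V_j^a)$, we get $\lim\hom(V_j,N_l)/|V_j|>0$. This contradicts admissibility, as $N_l\in\G$. So $\theta\in\mathcal C$, and then $g_j\in\mathcal C$ by \eqref{eq:round}.

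Put $\bar M_j=M_j/I_jM_j$. Proposition \ref{prop:key}, applied to the sequence $(V_k^a)$, combines with \eqref{eq:cartan} to give
\[
|\bar M_j|=g_j(\sv)\leq|V_j|.
\]
Both $\bar M_j$ and $V_j$ map onto $V_j/I_jV_j$. By this inequality, both kernels have dimension at most $|I_jV_j|$. Hence $\ddim\bar M_j-\ddim V_j=o(j)$. Using \eqref{eq:cartan}, \eqref{eq:round} and Lemma \ref{lem:V}, we conclude that
\[
\theta(\sv)=\lim\frac{|\bar M_j|}{j}=\lim\frac{|V_j|}{j}>0,\qquad
q(\theta)=\lim\frac{g_j(\bar M_j)}{j^2}=\lim\frac{\theta(V_j)}{j}=0.
\]
This proves \eqref{eq:theta}.

Let $\mathcal C_0$ be the face of $\mathcal C$ containing $\theta$ in its relative interior, and let $L$ be its span, a rational subspace. By \eqref{eq:positive} and continuity, $q\geq0$ on $\mathcal C$. So $\theta$ is a local minimum of $q|_L$, and it lies in the radical $R$ of the symmetric bilinear form of $q|_L$. The subspace $R$ is rational, and $q$ vanishes on it. A rational point of $R$ close to $\theta$ lies in $\mathcal C_0$ and is positive on $\sv$. Clearing denominators gives $g\in\mathcal C\cap\ZZ^n$ with $g(\sv)>0$ and $q(g)=0$. This contradicts \eqref{eq:positive}, and the theorem is proved. \qed

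\section{Brick-finiteness}\label{sect:main}
\subsection{Algebras with few generic parameters}
We now deduce the results stated in the introduction.

\begin{theorem}\label{thm:subquadratic}
Let $A$ be an algebra with $c_A(r)=o(r^2)$. The following are equivalent:
\begin{enumerate}
\item $A$ is brick-finite;
\item $A$ is Schur-representation-finite;
\item for each weight $\theta$, there are finitely many $\theta$-stable modules of each dimension;
\item $A$ is $E$-finite;
\item there is $\kappa>0$ such that $\en X\geq\kappa|X|^2$ for all modules $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. The implication $(3)\Rightarrow(4)$ is (F5), and $(4)\Rightarrow(5)$ is Theorem \ref{thm:core}. Under (5), bricks have dimension at most $\kappa^{-1/2}$, so (F4) gives (1).
\end{proof}

\begin{theorem}\label{thm:DO}
An algebra $A$ with the DO property is brick-finite. Moreover, there is $\kappa>0$ such that $\en X\geq\kappa|X|^2$ for all modules $X$.
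\end{theorem}
\begin{proof}
Here $c_A=0$, so it suffices to check condition (2) of Theorem \ref{thm:subquadratic}. We recall the argument from \cite{CKW}. The orbit of a brick has the largest possible dimension, so it is the dense orbit of any component containing it. Each module variety has finitely many components.
\end{proof}

\begin{remark}
By \cite{DIJ}, a DO algebra therefore has finitely many torsion classes and finitely many indecomposable $\tau$-rigid modules. This proves the conjecture of \cite{KL} for those open orbits which consist of $\tau$-rigid modules, and for those which consist of bricks.
\end{remark}

\begin{theorem}\label{thm:linear}
Every brick-infinite algebra $A$ satisfies $\limsup_{r\to\infty}c_A(r)/r>0$.
\end{theorem}
\begin{proof}
Suppose that $c_A(r)=o(r)$. By Theorem \ref{thm:subquadratic}, some irreducible component $Z_1\subseteq\module(A,\dd)$ contains infinitely many orbits of $\theta$-stable modules. We may take $\theta$ to be integral. The points of King's moduli spaces correspond to the direct sums of $\theta$-stable modules \cite{King}. So the image of the stable locus $Z_1^s$ in the moduli space has dimension at least one.

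For $m\geq1$, let $Z_m$ be a component of $\module(A,m\dd)$ containing all direct sums of $m$ modules from $Z_1^s$. Such a sum determines its summands up to order. Hence the image of the semi-stable locus of $Z_m$ in the moduli space has dimension at least $m$. The quotient map is constant on orbits, so $c(Z_m)\geq m$. This contradicts $c_A(r)=o(r)$.
\end{proof}

\subsection{The remaining case and open questions}\label{sect:open}
By Theorem \ref{thm:subquadratic}, a counterexample to the second brick-Brauer--Thrall conjecture or to Demonet's conjecture must satisfy $\limsup c_A(r)/r^2>0$. Our argument does not reach such algebras, because the term $c_A$ in Corollary \ref{cor:deform} cannot be omitted.

\begin{example}
Let $R=K[x,y]/(x,y)^2$, and let $A$ be the algebra whose modules are the linear maps $V\to H$ from a vector space to an $R$-module. For $t\in K$, let $B_t$ be the map $K\to R/(x-ty)$ sending $1$ to $1$. These modules are bricks with no nonzero maps between distinct ones. So a sum $B$ of $m$ distinct ones has $\en B=m$.

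Let $Q=(K^r\to0)$ with $r\leq m$. It is a quotient of $B$, and $\en Q=r^2$. Let $Y=(V\to H)$ be general in a component containing $B\oplus Q$. By semicontinuity, $\operatorname{rad}H$ has dimension $m$. The space $V$ is a general subspace of $H$ of dimension $m+r$, so it maps onto $H/\operatorname{rad}H$ with kernel of dimension $r$. Writing $P=(K\xrightarrow{\sim}K)$, we see that $Y$ has a quotient $P^m$ and a submodule $P^r$. Thus $\en Y\geq mr$. This exceeds $2\en B+2\en Q$ when $r\geq3$ and $m$ is large.
\end{example}

The next question lies between Theorem \ref{thm:DO} and the second brick-Brauer--Thrall conjecture. Its hypothesis passes to quotient algebras, holds for DO algebras, and implies Schur-representation-finiteness.

\begin{question}
Suppose that $\dim\module(A,\dd)<\dim\GL(\dd)$ for all $\dd\neq0$. Is $A$ brick-finite?
\end{question}

\begin{thebibliography}{MP26b}

\bibitem[Asa21]{Asai} S.~Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. \textbf{381} (2021), 107615.

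\bibitem[Asa26]{AsaiB} S.~Asai, \emph{Bicompact torsion classes and conjectures on brick infinite algebras}, arXiv:2604.04505.

\bibitem[BKT14]{BKT} P.~Baumann, J.~Kamnitzer and P.~Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{120} (2014), 113--205.

\bibitem[Bob18]{Bob} G.~Bobi\'nski, \emph{Algebras with irreducible module varieties III: Birkhoff varieties}, arXiv:1810.12391.

\bibitem[BST19]{BST} T.~Br\"ustle, D.~Smith and H.~Treffinger, \emph{Wall and chamber structure for finite-dimensional algebras}, Adv. Math. \textbf{354} (2019), 106746.

\bibitem[CKW15]{CKW} C.~Chindris, R.~Kinser and J.~Weyman, \emph{Module varieties and representation type of finite-dimensional algebras}, Int. Math. Res. Not. IMRN (2015), 631--650.

\bibitem[CBS02]{CBS} W.~Crawley-Boevey and J.~Schr\"oer, \emph{Irreducible components of varieties of modules}, J. Reine Angew. Math. \textbf{553} (2002), 201--220.

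\bibitem[dlP91]{dlP} J.~A. de la Pe\~na, \emph{On the dimension of the module-varieties of tame and wild algebras}, Comm. Algebra \textbf{19} (1991), 1795--1807.

\bibitem[Dem17]{Dem} L.~Demonet, \emph{Combinatorics of mutations in representation theory}, Habilitation thesis, Universit\'e de Caen, 2017.

\bibitem[DIJ19]{DIJ} L.~Demonet, O.~Iyama and G.~Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. IMRN (2019), 852--892.

\bibitem[Ele17]{Ele} G.~Elek, \emph{Infinite dimensional representations of finite dimensional algebras and amenability}, Math. Ann. \textbf{369} (2017), 397--439.

\bibitem[Jas15]{Jas} G.~Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. IMRN (2015), 7190--7237.

\bibitem[KS97]{KS} M.~Kashiwara and Y.~Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. \textbf{89} (1997), 9--36.

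\bibitem[Kin94]{King} A.~D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford Ser. (2) \textbf{45} (1994), 515--530.

\bibitem[KL]{KL} R.~Kinser and D.~Lara, \emph{On algebras of finite general representation type}, Transform. Groups.

\bibitem[M\v S17]{MS} F.~Marks and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Torsion classes, wide subcategories and localisations}, Bull. Lond. Math. Soc. \textbf{49} (2017), 405--416.

\bibitem[Mou22]{Mou} K.~Mousavand, \emph{$\tau$-tilting finiteness of non-distributive algebras and their module varieties}, J. Algebra \textbf{608} (2022), 673--690.

\bibitem[MP23]{MP23} K.~Mousavand and C.~Paquette, \emph{Minimal ($\tau$-)tilting infinite algebras}, Nagoya Math. J. \textbf{249} (2023), 221--238.

\bibitem[MP26a]{MPa} K.~Mousavand and C.~Paquette, \emph{Brick infinite algebras admit infinitely many non-$\tau$-rigid bricks}, arXiv:2606.27063.

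\bibitem[MP26b]{MPb} K.~Mousavand and C.~Paquette, \emph{A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras}, arXiv:2609.31417.

\bibitem[Rin84]{Rin} C.~M. Ringel, \emph{Tame algebras and integral quadratic forms}, Lecture Notes in Math. 1099, Springer, 1984.

\bibitem[Sch26]{Sch} K.~Schlegel, \emph{Infinite $\tau$-tilting theory}, arXiv:2606.23297.

\bibitem[ST22]{ST} S.~Schroll and H.~Treffinger, \emph{A $\tau$-tilting approach to the first Brauer--Thrall conjecture}, Proc. Amer. Math. Soc. \textbf{150} (2022), 4567--4574.

\bibitem[STV21]{STV} S.~Schroll, H.~Treffinger and Y.~Valdivieso, \emph{On band modules and $\tau$-tilting finiteness}, Math. Z. \textbf{299} (2021), 2405--2417.

\bibitem[Yur18]{Yur} T.~Yurikusa, \emph{Wide subcategories are semistable}, Doc. Math. \textbf{23} (2018), 35--47.

\end{thebibliography}
\end{document}
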